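\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{assu}[theo]{Assumption}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spp}{supp}
\newcommand{\pd}{\partial}
\newcommand{\wht}[1]{\widehat{#1}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BA}{\mathbf{A}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\BI}{\mathbf{I}}
\newcommand{\BM}{\mathbf{M}}
\newcommand{\Bb}{\mathbf{b}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\Bf}{\mathbf{f}}
\newcommand{\Bg}{\mathbf{g}}
\newcommand{\Bn}{\mathbf{n}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\Bw}{\mathbf{w}}
\newcommand{\Bz}{\mathbf{z}}
\newcommand{\SC}{\mathsf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vps}{\varepsilon}
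\newcommand{\vph}{\varphi}
\numberwithin{equation}{section}

\begin{document}
\title[Two-phase elliptic problems with arbitrary interfaces]
{Sharp solvability of the weak elliptic problem for two-phase incompressible flows with arbitrary interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weak elliptic problem for the pressure of a two-phase incompressible flow with densities $\rho_\pm$.
The fluids fill a convex domain of $\BR^N$, bounded or not, and no regularity is assumed of the interface.
The problem is uniquely solvable in $L_q$ for all interfaces if and only if
$|1-2/q|<(\min\rho_\pm/\max\rho_\pm)^{1/2}$.
We determine the best constant in the gradient estimate; it depends neither on the domain nor on $N$.
At the two critical exponents we prove uniqueness and a restricted weak type estimate.
We also allow an arbitrary jump across a compact $C^1$ interface when the density is only measurable in each phase.
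The corresponding Helmholtz-Weyl decompositions follow.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}
\subsection{Introduction}
Let $\Omega$ be a convex domain in $\BR^N$, $N\geq2$, for instance $\BR^N$ itself, a half space, a layer, or a bounded convex container.
Let $\Omega$ be divided into two measurable sets $\Omega_+$ and $\Omega_-$, and put
$\rho=\rho_+\one_{\Omega_+}+\rho_-\one_{\Omega_-}$ with positive constants $\rho_\pm$.
For $q\in(1,\infty)$ and $q'=q/(q-1)$ we work with the spaces
\begin{align*}
\wht H_q^1(\Omega)&=\{u\in L_{q,{\rm loc}}(\overline\Omega):\nabla u\in L_q(\Omega)^N\},\qquad
G_q(\Omega)=\{\nabla u:u\in\wht H_q^1(\Omega)\},\\
J_q(\Omega)&=\{\Bv\in L_q(\Omega)^N:(\Bv,\nabla\vph)_\Omega=0\text{ for all }\vph\in\wht H_{q'}^1(\Omega)\}.
\end{align*}
Given $\Bf\in L_q(\Omega)^N$, the weak elliptic problem asks for $u\in\wht H_q^1(\Omega)$ with
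\begin{equation}\label{weak}
(\rho^{-1}\nabla u,\nabla\vph)_\Omega=(\Bf,\nabla\vph)_\Omega\quad\text{for all }\vph\in\wht H_{q'}^1(\Omega).
\end{equation}
We call \eqref{weak} \emph{uniquely solvable in $L_q$} if for every $\Bf$ there is a solution, unique up to additive constants.
The closed graph theorem then gives $\|\nabla u\|_{L_q(\Omega)}\leq C\|\Bf\|_{L_q(\Omega)}$ for some $C$,
and we speak of unique solvability \emph{with constant $C$}.
Since \eqref{weak} says that $\Bf-\rho^{-1}\nabla u\in J_q(\Omega)$,
unique solvability is a restatement of the two-phase Helmholtz-Weyl decomposition
\begin{equation}\label{HW}
L_q(\Omega)^N=J_q(\Omega)\oplus\rho^{-1}G_q(\Omega).
\end{equation}
It is needed to remove the pressure from the two-phase Stokes system, and in general domains it is imposed as a hypothesis; see \cite{MS,SSZ}.

Saito and Zhang \cite[Theorems 1.3 and 1.4]{SZ} proved unique solvability and \eqref{HW}
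when $\Omega=\BR^N$, $\Omega_+$ is a bounded domain of class $W_r^{2-1/r}$ with $r>N$, and $\max(q,q')\leq r$.
They also treated flat and slightly bent interfaces.
Bounded smooth configurations are covered by \cite[Proposition 8.6.2]{PS},
$C^1$ interfaces in bounded domains by \cite{ERS}, and Lipschitz interfaces, for a restricted range of $q$, by \cite{EM}.
In these results the constants depend on the regularity of the interface, which an evolving flow need not preserve.
We therefore ask for which $q$ the problem is solvable for \emph{all} interfaces, and with which constant.

Let us review what is known about the first question. Put
\begin{equation*}
\kappa=\Big(\frac{\min(\rho_+,\rho_-)}{\max(\rho_+,\rho_-)}\Big)^{1/2},\qquad m_q=\Big|1-\frac2q\Big|=m_{q'},
\end{equation*}
and take $\Omega=\BR^N$. Meyers \cite{Meyers} proved the $L_q$ estimate for measurable coefficients when $m_q$ is small.
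For $N=2$ the range is $m_q<\kappa$, as a consequence of Astala's area distortion theorem \cite{Astala,LN,AIS}.
The planar critical exponents are studied in \cite{LN,PV}, and two-phase examples showing optimality are given in \cite{Faraco,AFS}.
For $N\geq3$, Iwaniec and Sbordone \cite{IS} obtained $m_q<\kappa/(7-6\kappa)$.
Perelmuter \cite{Per} recently improved this to $m_q<5\kappa/(13-8\kappa)$, and recorded the range $m_q<\kappa$ as a conjecture.
In September 2026 Agazzi et al.\ \cite{Agazzi} determined the $L_q$ norm of the planar Beurling-Ahlfors transform.
They announced for later papers an extension to differential forms, with consequences for elliptic equations in all dimensions
(see also \cite[Section 1]{BHV}).
By the argument of \cite{IS}, that extension yields solvability in $\BR^N$ for $m_q<\kappa$.
Although we prove this statement below, we claim no priority for it.

The present paper goes further in four directions.
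We answer the second question by finding the exact best constant, which to our knowledge is new even for $N=2$.
We allow every convex domain; for one fluid in a bounded convex domain, \eqref{HW} is a theorem of Geng and Shen \cite{GS}.
We treat the critical exponents $m_q=\kappa$ in all dimensions.
Finally, we show that a jump across a compact $C^1$ interface, however large, does not shrink the range belonging to a measurable density.
This last result contains \cite[Theorems 1.3 and 1.4]{SZ}.
The strong problem of \cite{SZ} requires a regular interface and is not considered here.

\medskip\noindent{\bf Notation.}
Functions are real-valued. For vectors and for tuples of vectors $|\cdot|$ is the Euclidean norm,
for matrices it is the operator norm, and for sets it is the Lebesgue measure.
The $L_q$ norm of a field $\Bf$ is that of $|\Bf|$, and we write $\|\Bf\|_q$ when the domain is clear.
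We put $(\Bf,\Bg)_D=\int_D\Bf\cdot\Bg\,dx$, $a\wedge b=\min(a,b)$, and $(a)_+=\max(a,0)$.
Sobolev spaces are denoted by $H_q^k$, Lorentz spaces by $L_{q,1}$ and $L_{q,\infty}$, and balls by $B_R(x)$, with $B_R=B_R(0)$.
Finally, $x=(x',x_N)$, $\BR_\pm^N=\{\pm x_N>0\}$, $\BR_0^N=\{x_N=0\}$, and $\Be_1=(1,0,\dots,0)$.

\subsection{Main results}
The first two theorems concern the following setting.

\begin{assu}\label{assu}
\begin{enumerate}[{\rm (a)}]
\item $\Omega$ is a convex domain of $\BR^N$, $N\geq2$, bounded or not.
\item $\Omega_+$ is a measurable subset of $\Omega$, and $\Omega_-=\Omega\setminus\Omega_+$.
\item $\rho=\rho_+\one_{\Omega_+}+\rho_-\one_{\Omega_-}$ with positive constants $\rho_\pm$.
\end{enumerate}
\end{assu}

The best constant is described by inequalities in one real variable.
Let $q\neq2$ and $p=\max(q,q')$. We call $C>0$ \emph{admissible} if there are $c,\lambda>0$ such that,
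for both $a\in\{\rho_+^{-1},\rho_-^{-1}\}$ and all $\tau\in[-1,1]$,
\begin{equation}\label{adm}
|\tau|^p-C^p|a\tau-c|^p\leq\lambda(\tau-m_q),\qquad 1-C^p|a-c\tau|^p\leq\lambda(\tau-m_q).
\end{equation}
Let $\SC_q=\SC_q(\rho_+,\rho_-)$ be the infimum of the admissible numbers, with $\inf\emptyset=\infty$,
and put $\SC_2=\max(\rho_+,\rho_-)$.

\begin{theo}\label{theo:main}
Let Assumption $\ref{assu}$ hold and let $q\in(1,\infty)$.
\begin{enumerate}[$(1)$]
\item {\bf Existence}. If $m_q<\kappa$, then for every $\Bf\in L_q(\Omega)^N$ the problem \eqref{weak}
has a solution $u\in\wht H_q^1(\Omega)$ with
\begin{equation}\label{est:main}
\|\nabla u\|_{L_q(\Omega)}\leq\SC_q\|\Bf\|_{L_q(\Omega)}.
\end{equation}
Moreover,
\begin{equation}\label{bounds}
\frac{\kappa(1+m_q^2)}{\kappa+m_q}\cdot\frac{\sqrt{\rho_+\rho_-}}{\kappa-m_q}
\leq\SC_q\leq\frac{\sqrt{\rho_+\rho_-}}{\kappa-m_q}.
\end{equation}
\item {\bf Uniqueness}. If $m_q\leq\kappa$ and $u\in\wht H_q^1(\Omega)$ solves \eqref{weak} with $\Bf=0$, then $u$ is constant.
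\item {\bf Critical exponents}. If $m_q=\kappa$ and $\Bf\in(L_2(\Omega)\cap L_{q,1}(\Omega))^N$,
then the solution $u\in\wht H_2^1(\Omega)$ satisfies
$\|\nabla u\|_{L_{q,\infty}(\Omega)}\leq C\|\Bf\|_{L_{q,1}(\Omega)}$ with $C=C(\rho_+,\rho_-)$.
\end{enumerate}
\end{theo}

Neither the constant nor the range in (1) can be improved, even for smooth interfaces.

\begin{theo}\label{theo:sharp}
Let $N\geq2$ and $\rho_\pm>0$.
\begin{enumerate}[$(1)$]
\item {\bf Optimality of the constant}. Let $\Omega$ be any convex domain, $q\in(1,\infty)$, and $0<C<\SC_q$.
Then there is a domain $\Omega_+$, whose closure lies in $\Omega$ and is $C^\infty$ diffeomorphic to a closed ball,
for which \eqref{weak} is not uniquely solvable in $L_q$ with constant $C$.
If $m_q\geq\kappa$, then $\SC_q=\infty$.
\item {\bf Optimality of the range}. Let $\Omega=\BR^N$ and $\rho_+\neq\rho_-$.
There is a $C^\infty$ diffeomorphism $\Psi$ of $\BR^N$ such that, for $\Omega_+=\Psi(\BR_+^N)$,
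the problem \eqref{weak} is uniquely solvable in $L_q$ if and only if $m_q<\kappa$.
The interface is uniformly regular: for each $x\in\pd\Omega_+$, after a rotation, $\Omega_+\cap B_1(x)$
is the part of $B_1(x)$ above the graph of a function whose derivatives of orders $1$, $2$, $3$ are bounded by $1$.
\end{enumerate}
\end{theo}

In the next theorem the density varies inside each phase, and $\rho_+/\rho_-$ does not enter the range.

\begin{theo}\label{theo:C1}
Let $\Omega=\BR^N$, let $\Omega_+$ be a bounded domain of class $C^1$, and let $\Omega_-=\BR^N\setminus\Omega_+$.
Let $\rho=(\rho_+\one_{\Omega_+}+\rho_-\one_{\Omega_-})\sigma$, where $\rho_\pm$ are positive constants and
$\sigma$ is measurable with $\kappa_0\leq\sigma\leq\kappa_0^{-1}$ for some $\kappa_0\in(0,1]$.
Then \eqref{weak} is uniquely solvable in $L_q$ whenever $m_q<\kappa_0$.
\end{theo}

For $\sigma=\kappa_0=1$ this covers all $q\in(1,\infty)$, in agreement with the local theory of \cite{ERS}.
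Theorems \ref{theo:main} and \ref{theo:C1} immediately give

\begin{theo}
The decomposition \eqref{HW} holds under Assumption $\ref{assu}$ for $m_q<\kappa$,
and under the assumptions of Theorem $\ref{theo:C1}$ for $m_q<\kappa_0$.
\end{theo}

\begin{rema}
For $\rho_\pm=1$, Theorems \ref{theo:main} and \ref{theo:sharp} show that the classical Helmholtz projection onto $G_q(\Omega)$
has the same norm $\SC_q(1,1)\leq\max(q,q')/2$ in every convex domain of every dimension $N\geq 2$.
\end{rema}

We proceed as follows. Section \ref{sec:pre} collects three lemmas.
Section \ref{sec:one} proves integral inequalities for the one-phase Helmholtz projection in convex domains by means of an obstacle problem.
Section \ref{sec:meas} deduces existence, uniqueness, and the critical estimate for measurable coefficients.
Section \ref{sec:best} identifies the best constant and proves Theorems \ref{theo:main} and \ref{theo:sharp}.
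Section \ref{sec:C1} proves Theorem \ref{theo:C1}, passing from flat to bent and then to compact interfaces.
Two elementary constructions are placed in the appendices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:pre}
Let $\Omega$ be a convex domain. For large $R$, the set $\Omega\cap B_R$ is a bounded convex domain, hence a Lipschitz domain.
Therefore every distribution on $\Omega$ with gradient in $L_q$ belongs to $\wht H_q^1(\Omega)$, and $G_q(\Omega)$ is closed in $L_q(\Omega)^N$.

\begin{lemm}\label{lemm:dense}
For $q\in(1,\infty)$, the fields $\nabla\vph|_\Omega$ with $\vph\in C_0^\infty(\BR^N)$ are dense in $G_q(\Omega)$.
\end{lemm}

\begin{proof}
Let $u\in\wht H_q^1(\Omega)$, let $D=\Omega\cap B_{2R}$, and let $c_R$ be the mean of $u$ over $D$. By convexity,
\begin{align*}
\|u-c_R\|_{L_q(D)}^q
&\leq\frac{(4R)^q}{|D|}\int_0^1\!\!\int_D\!\int_D|\nabla u(\theta x+(1-\theta)y)|^q\,dx\,dy\,d\theta\\
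&\leq2^N(4R)^q\|\nabla u\|_{L_q(D)}^q.
\end{align*}
Take $\eta\in C_0^\infty(B_2)$ with $\eta=1$ on $B_1$, and put $u_R=\eta(\cdot/R)(u-c_R)$.
Then $\nabla u_R$ is bounded in $L_q(\Omega)^N$ and equals $\nabla u$ on $\Omega\cap B_R$, so it converges weakly to $\nabla u$.
Each $u_R$ has bounded support and is a limit in $H_q^1(\Omega)$ of functions from $C_0^\infty(\BR^N)$.
The lemma follows because the weak and strong closures of a subspace coincide.
\end{proof}

For a bounded convex domain $D$ with smooth boundary and unit outer normal $\Bn$, define
$V=\{\Bv\in H_2^1(D)^N:\Bn\cdot\Bv=0\text{ on }\pd D\}$ and
\begin{equation*}
\mathfrak a(\Bv,\Bw)=(\dv\Bv,\dv\Bw)_D+\sum_{j<k}(\pd_jv_k-\pd_kv_j,\pd_jw_k-\pd_kw_j)_D.
\end{equation*}
The next lemma is the polarized form of \cite[Theorem 3.1.1.1]{Grisvard} for tangential fields.

\begin{lemm}\label{lemm:Gris}
For $\Bv,\Bw\in V$,
\begin{equation*}
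\mathfrak a(\Bv,\Bw)=\sum_{j=1}^N(\pd_j\Bv,\pd_j\Bw)_D+\int_{\pd D}{\rm II}(\Bv,\Bw)\,dS,
\end{equation*}
where the second fundamental form ${\rm II}$ of $\pd D$ is symmetric and nonnegative.
\end{lemm}

We also need an elementary inequality of Burkholder \cite{Burk}.

\begin{lemm}\label{lemm:Burk}
For $p\geq2$ and $\xi,\eta\geq0$,
\begin{equation*}
\eta^p-(p-1)^p\xi^p\leq p(1-1/p)^{p-1}\big(\eta-(p-1)\xi\big)(\xi+\eta)^{p-1}.
\end{equation*}
\end{lemm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The one-phase problem in convex domains}\label{sec:one}
Let $P$ be the orthogonal projection of $L_2(\Omega)^N$ onto $G_2(\Omega)$, and let $S=2P-I$.
Thus $S$ is a self-adjoint isometry with $S^2=I$.
Both operators act componentwise on $\ell$-tuples of vector fields; the case $\ell=2$ is needed in Section \ref{sec:C1}.

\begin{theo}\label{theo:one}
Let $\Omega$ be a convex domain, $q\in(1,\infty)$, and $\ell\geq1$.
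\begin{enumerate}[$(1)$]
\item $P$ extends from $L_2\cap L_q$ to a bounded projection of $L_q(\Omega)^N$ with range $G_q(\Omega)$ and kernel $J_q(\Omega)$.
For $\Bz\in L_q(\Omega)^{N\ell}$,
\begin{equation}\label{norm}
\|S\Bz\|_q\leq\frac{1+m_q}{1-m_q}\|\Bz\|_q.
\end{equation}
\item Let $\Bz\in L_q(\Omega)^{N\ell}$, $s=|\Bz|+|S\Bz|$, and $t>0$. Then
\begin{alignat}{2}
\int_\Omega(s\wedge t)^2\,dx&\leq2\int_\Omega(s\wedge t)|\Bz|\,dx&\qquad&\text{if }q\leq2,\label{low}\\
\int_\Omega(s-t)_+^2\,dx&\leq2\int_\Omega(s-t)_+|\Bz|\,dx&&\text{if }q\geq2,\label{high}\\
\int_\Omega s^q\,dx&\leq q\int_\Omega s^{q-1}|\Bz|\,dx&&\text{if }q\geq2.\label{power}
\end{alignat}
\end{enumerate}
\end{theo}

The integrand in \eqref{low} is the function of Burkholder and \v Sver\'ak (see \cite{Sverak,BMS}),
and the passage to \eqref{power} by integration in $t$ follows \cite{BMS}.
For $\Omega=\BR^2$ and $\ell=1$, the theorem follows from \cite{Agazzi}.

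\subsection{An auxiliary problem}
We use a decomposition of Br\'ezis-Strauss type \cite{BS}.
Ouyang, Spector, and Stockdale \cite{OSS} applied such a decomposition to the weak type $(1,1)$ of Riesz transforms,
and a vector-valued version is applied to the weak type $(1,1)$ of $P$ on $\BR^N$ in \cite{BHV}.
In a domain, the boundary condition must be compatible with $P$, and convexity gives the resulting boundary term the right sign.

\begin{lemm}\label{lemm:obst}
Let $\Omega=D$ be bounded and convex with smooth boundary. Let $\Bz\in L_2(D)^{N\ell}$ and $t>0$.
Then there are a measurable set $X\subset D$ and $\Bg\in L_\infty(D)^{N\ell}$ such that
$t|X|\leq\int_X|\Bz|\,dx$ and, almost everywhere,
\begin{equation*}
|\Bg|\leq t\text{ in }D,\qquad|\Bg|=t\text{ in }X,\qquad\Bg=\Bz\text{ and }S\Bg=S\Bz\text{ in }D\setminus X.
\end{equation*}
\end{lemm}

\begin{proof}
For $\Bv\in V$ we have $\int_Dv_j\,dx=-\int_Dx_j\dv\Bv\,dx$.
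Hence $\mathfrak a$ is coercive on $V$, by Lemma \ref{lemm:Gris} and Poincar\'e's inequality.
Extend $\mathfrak a$ to $V^\ell$ by summing over the components, and let $\Bv\in V^\ell$ minimize the continuous, convex, coercive functional
\begin{equation*}
\tfrac12\mathfrak a(\Bv,\Bv)+t\|\Bv\|_1-(\Bz,\Bv)_D.
\end{equation*}
Put $\Lambda(\Bw)=(\Bz,\Bw)_D-\mathfrak a(\Bv,\Bw)$.
Comparison with $\Bv\pm\vps\Bw$ and with $(1\pm\vps)\Bv$ gives $|\Lambda(\Bw)|\leq t\|\Bw\|_1$ and $\Lambda(\Bv)=t\|\Bv\|_1$.
By the Hahn-Banach theorem there is $\Bg$ with $|\Bg|\leq t$ and
\begin{equation}\label{EL}
\mathfrak a(\Bv,\Bw)=(\Bz-\Bg,\Bw)_D\quad\text{for all }\Bw\in V^\ell.
\end{equation}
Since $(\Bg,\Bv)_D=t\|\Bv\|_1$, we have $\Bg=t\Bv/|\Bv|$ on $X=\{\Bv\neq0\}$.

Let $\omega=(|\Bv|^2+\vps^2)^{1/2}$. Then $\Bv/\omega\in V^\ell$ and
\begin{equation*}
\pd_j\Bv\cdot\pd_j(\Bv/\omega)=\omega^{-1}|\pd_j\Bv|^2-\omega^{-3}(\Bv\cdot\pd_j\Bv)^2\geq0,\qquad
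{\rm II}(\Bv,\Bv/\omega)\geq0.
\end{equation*}
So $(\Bz-\Bg,\Bv/\omega)_D\geq0$ by \eqref{EL} and Lemma \ref{lemm:Gris}. Letting $\vps\to0$ gives $t|X|\leq\int_X|\Bz|\,dx$.

The remaining assertions can be checked componentwise, so let $\ell=1$.
By \eqref{EL}, $-\Delta\Bv=\Bz-\Bg$ in $D$, and thus $\Bv\in H_{2,{\rm loc}}^2(D)^N$.
Write $P(\Bz-\Bg)=\nabla\pi$. Given $h\in C_0^\infty(D)$ with mean zero,
let $\psi\in C^\infty(\overline D)$ solve $\Delta\psi=h$ in $D$ with $\Bn\cdot\nabla\psi=0$ on $\pd D$.
Then $\nabla\psi\in V$, and
\begin{equation*}
(\dv\Bv,h)_D=\mathfrak a(\Bv,\nabla\psi)=(\nabla\pi,\nabla\psi)_D=-(\pi,h)_D.
\end{equation*}
Hence $P(\Bz-\Bg)=-\nabla\dv\Bv$.
The gradient of a Sobolev function vanishes almost everywhere on its zero set.
Applying this twice, we see that $\nabla^2\Bv=0$ almost everywhere in $D\setminus X$.
So $\Bz-\Bg$ and $P(\Bz-\Bg)$ both vanish there.
\end{proof}

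\subsection{Proof of Theorem \ref{theo:one}}
We write $\Bw=S\Bz$.

{\bf Step 1}: \eqref{low} for $q=2$. Put
\begin{equation*}
L=2(s\wedge t)|\Bz|-(s\wedge t)^2=|\Bz|^2-(s\wedge t-|\Bz|)^2.
\end{equation*}
We always have $L\geq2t|\Bz|-t^2$: there is equality if $s\geq t$, and otherwise $|\Bz|\leq s\wedge t\leq t$.
Where $|\Bz|\leq t$ we also have $L\geq|\Bz|^2-|\Bw|^2$, because there $0\leq s\wedge t-|\Bz|\leq|\Bw|$.
If $\Omega=D$ is bounded and smooth, Lemma \ref{lemm:obst} and $\|S\Bg\|_2=\|\Bg\|_2$ therefore give
\begin{align*}
\int_DL\,dx&\geq\int_{D\setminus X}(|\Bg|^2-|S\Bg|^2)\,dx+\int_X(2t|\Bz|-t^2)\,dx\\
&\geq\int_X(|S\Bg|^2-t^2)\,dx+t^2|X|\geq0.
\end{align*}

A general convex domain $\Omega$ is an increasing union of smooth bounded convex domains $D_j$.
Extended by zero, the spaces $J_2(D_j)$ form an increasing sequence of closed subspaces of $J_2(\Omega)$.
Their union is dense in $J_2(\Omega)$, since a field orthogonal to all of them is a gradient in each $D_j$, hence in $\Omega$.
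So the orthogonal projections $\Pi_j$ onto them converge strongly to $I-P$.
The operator $S$ of $D_j$ maps $\one_{D_j}\Bz$ to $\one_{D_j}\Bz-2\Pi_j\Bz$, which converges to $\Bw$ in $L_2$.
Thus \eqref{low} passes to the limit.

{\bf Step 2}: \eqref{high} for $q=2$. Since $(s-t)_+=s-s\wedge t$, we have the identity
\begin{equation*}
(s-t)_+^2-2(s-t)_+|\Bz|=\big(|\Bw|^2-|\Bz|^2\big)+\big((s\wedge t)^2-2(s\wedge t)|\Bw|\big).
\end{equation*}
The first bracket equals $s^2-2s|\Bz|$ and has integral zero, which proves \eqref{power} for $q=2$.
The second has nonpositive integral, by Step 1 applied to $\Bw$.

{\bf Step 3}: Let $q>2$ and $\Bz\in L_2\cap L_q$. By Step 2 and the Cauchy-Schwarz inequality,
$\int_\Omega(s-t)_+^2\,dx\leq4\int_{\{s>t\}}|\Bz|^2\,dx$.
Multiplying by $t^{q-3}$ and integrating over $(0,T)$, we get
\begin{equation*}
2^{-q}\int_\Omega(s\wedge T)^q\,dx\leq4\int_\Omega|\Bz|^2(s\wedge T)^{q-2}\,dx.
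\end{equation*}
As $s\wedge T\in L_q$, H\"older's inequality bounds $\|s\wedge T\|_q$ independently of $T$. So $s\in L_q$.
Now multiply \eqref{high} by $t^{q-3}$ and integrate over $(0,\infty)$. This gives \eqref{power}, because
\begin{equation*}
\int_0^st^{q-3}(s-t)^2\,dt=\frac{2s^q}{q(q-1)(q-2)},\qquad\int_0^st^{q-3}(s-t)\,dt=\frac{s^{q-1}}{(q-1)(q-2)}.
\end{equation*}
Lemma \ref{lemm:Burk} then yields $\|\Bw\|_q\leq(q-1)\|\Bz\|_q$, which is \eqref{norm}.

{\bf Step 4}: By duality and density, $S$ and $P$ extend to $L_q$ for every $q\in(1,\infty)$, with \eqref{norm},
and the extensions for different $q$ agree on their common domain.
In the stated ranges of $q$, the integrands in \eqref{low}--\eqref{power} are continuous in $(\Bz,\Bw)$ and bounded by $C(q,t)s^q$.
So these inequalities extend from $L_2\cap L_q$ to $L_q$.
Next, $P$ maps $L_2\cap L_q$ into the closed space $G_q(\Omega)$, and it is the identity on $G_q(\Omega)$ by Lemma \ref{lemm:dense}.
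Its kernel is the annihilator of the range $G_{q'}(\Omega)$ of its adjoint, that is, $J_q(\Omega)$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Problems with measurable coefficients}\label{sec:meas}
In this section $\kappa$ is any number in $(0,1]$, and $\BA$ is a measurable symmetric matrix field with
\begin{equation}\label{ell}
\kappa\BI\leq\BA(x)\leq\kappa^{-1}\BI.
\end{equation}
We look for $u\in\wht H_q^1(\Omega)$ with
\begin{equation}\label{weakA}
(\BA\nabla u,\nabla\vph)_\Omega=(\Bf,\nabla\vph)_\Omega\quad\text{for all }\vph\in\wht H_{q'}^1(\Omega).
\end{equation}

\begin{theo}\label{theo:A}
Let $\Omega$ be a convex domain and $q\in(1,\infty)$.
\begin{enumerate}[$(1)$]
\item {\bf Existence}. If $m_q<\kappa$ and $\Bf\in L_q(\Omega)^N$, then \eqref{weakA} has a solution with
$\|\nabla u\|_q\leq(\kappa-m_q)^{-1}\|\Bf\|_q$.
\item {\bf Uniqueness}. If $m_q\leq\kappa$ and $\Bf=0$, then every solution is constant.
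\item {\bf Critical exponents}. If $m_q=\kappa$ and $\Bf\in(L_2\cap L_{q,1})^N$, then the solution $u\in\wht H_2^1(\Omega)$ satisfies
$\|\nabla u\|_{L_{q,\infty}}\leq C(\kappa)\|\Bf\|_{L_{q,1}}$.
\end{enumerate}
\end{theo}

\subsection{Proof of Theorem \ref{theo:A} (1)}
We use the reduction of \cite{IS}.
By Theorem \ref{theo:one}, the map $\Bz\mapsto(S\Bz+\Bz,S\Bz-\Bz)$ is a bijection of $L_q(\Omega)^N$ onto $G_q(\Omega)\times J_q(\Omega)$.
Now $u$ solves \eqref{weakA} if and only if $\BA\nabla u-\Bf\in J_q(\Omega)$.
So the solutions are given by $\nabla u=S\Bz+\Bz$, where $\BA(S\Bz+\Bz)-\Bf=S\Bz-\Bz$, that is,
\begin{equation}\label{Belt}
\Bz=\BM S\Bz+(\BI+\BA)^{-1}\Bf,\qquad\BM=(\BI+\BA)^{-1}(\BI-\BA).
\end{equation}
By \eqref{ell}, $|\BM|\leq(1-\kappa)/(1+\kappa)$.
If $m_q<\kappa$, then $\BM S$ has norm less than $1$ by \eqref{norm}, and \eqref{Belt} has exactly one solution, given by the Neumann series.

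For any $q$, a solution of \eqref{Belt} satisfies $(1+\kappa)|\Bz|\leq(1-\kappa)|S\Bz|+|\Bf|$. With $s=|\Bz|+|S\Bz|$, we thus have
\begin{equation}\label{point}
2|\Bz|\leq(1-\kappa)s+|\Bf|,\qquad|\nabla u|\leq s.
\end{equation}
For $q\geq2$, inserting this into \eqref{power} gives $(\kappa-m_q)\int_\Omega s^q\,dx\leq\int_\Omega s^{q-1}|\Bf|\,dx$,
and the estimate follows from H\"older's inequality.
If $u$ and $\tilde u$ are solutions for $\Bf\in L_q$ and $\tilde\Bf\in L_{q'}$ respectively, then
\begin{equation}\label{dual}
(\nabla u,\tilde\Bf)_\Omega=(\BA\nabla u,\nabla\tilde u)_\Omega=(\Bf,\nabla\tilde u)_\Omega.
\end{equation}
Hence solvability in $L_{q'}$ with a constant $C$ implies the estimate with the same constant for every solution in $L_q$.
This settles $q<2$. \qed

\subsection{Proof of Theorem \ref{theo:A} (2)}
Only the case $m_q=\kappa<1$ remains. Put $p=2/(1-\kappa)$, so that $p'=2/(1+\kappa)$ and $q\in\{p,p'\}$.

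Let $\Bz$ solve \eqref{Belt} in $L_2$ or in $L_p$. The function $F(t)=\int_\Omega(s-t)_+^2\,dx$ is of class $C^1$ on $(0,\infty)$,
and $\int_\Omega(s-t)_+s\,dx=F(t)-tF'(t)/2$. By \eqref{high} and \eqref{point},
\begin{equation*}
F(t)\leq\frac2p\Big(F(t)-\frac t2F'(t)\Big)+\int_\Omega(s-t)_+|\Bf|\,dx,
\end{equation*}
which can be written as
\begin{equation}\label{ODE}
\frac d{dt}\big(t^{p-2}F(t)\big)\leq p\,t^{p-3}\int_\Omega(s-t)_+|\Bf|\,dx.
\end{equation}

{\bf Case 1}: $q=p$. For $\Bf=0$, the function $t^{p-2}F(t)$ is nonincreasing.
It tends to $0$ as $t\to0$ by dominated convergence, since $t^{p-2}(s-t)_+^2\leq s^p$. Hence $F=0$ and $\nabla u=0$.

{\bf Case 2}: $q=p'$. Let $\Bf=0$ and $h(t)=\int_\Omega(s\wedge t)(2s-s\wedge t)\,dx$.
Then $h$ is of class $C^1$, with $th'(t)=2\int_\Omega(s\wedge t)(s-s\wedge t)\,dx$. By \eqref{low} and \eqref{point},
\begin{equation*}
\frac d{dt}\big(t^{q-2}h(t)\big)=q\,t^{q-3}\int_\Omega\big((1-\kappa)s(s\wedge t)-(s\wedge t)^2\big)\,dx\geq0.
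\end{equation*}
Since $t^{q-2}s(s\wedge t)\leq s^q$, dominated convergence gives $t^{q-2}h(t)\to0$ as $t\to\infty$.
Hence $h=0$ and $\nabla u=0$. \qed

\subsection{Proof of Theorem \ref{theo:A} (3)}
First let $q=p$. As $s\in L_2$, the number $K_T=\sup_{0<t\leq T}t^{p-2}F(t)$ is finite, and $t^{p-2}F(t)\to0$ as $t\to0$.
Integration of \eqref{ODE} gives
\begin{equation}\label{KT}
K_T\leq\frac p{p-2}\int_\Omega|\Bf|\,s(s\wedge T)^{p-2}\,dx.
\end{equation}
For $\tau>0$, Chebyshev's inequality at the level $t=(\tau\wedge T)/2$ yields
\begin{equation}\label{cheb}
|\{s>\tau\}|\leq2^pK_T\,\tau^{-2}(\tau\wedge T)^{2-p}\leq2^pK_T\big(\tau(\tau\wedge T)^{p-2}\big)^{-p'},
\end{equation}
where the second inequality uses $(p-2)(p'-1)=2-p'>0$.
Thus $s(s\wedge T)^{p-2}$ has $L_{p',\infty}$ quasi-norm at most $CK_T^{1/p'}$.
By \eqref{KT} and H\"older's inequality in Lorentz spaces, $K_T\leq C\|\Bf\|_{L_{p,1}}K_T^{1/p'}$,
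and so $K_T\leq C\|\Bf\|_{L_{p,1}}^p$. The estimate now follows from \eqref{cheb} with $\tau=T$.

For $q=p'$, put $X=\{|\nabla u|>\tau\}$, a set of finite measure, and use \eqref{dual} in $L_2$ with $\tilde\Bf=\one_X\nabla u/|\nabla u|$.
By the case just proved, $\tau|X|\leq C\|\Bf\|_{L_{p',1}}|X|^{1/p}$, as required. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems \ref{theo:main} and \ref{theo:sharp}}\label{sec:best}
In this section $\kappa$ is again determined by $\rho_\pm$. Let $p\in(2,\infty)$, $m=1-2/p$, and $Q=(-1,1)^N$.
A \emph{test pair} is a pair $(\phi,\Bb)\in C_0^\infty(Q)\times C_0^\infty(Q)^N$ with $\dv\Bb=0$.
It is transplanted to a cube $x_0+RQ$ by taking $R\phi((x-x_0)/R)$ and $\Bb((x-x_0)/R)$.

\subsection{Admissible constants}
We show that the admissible numbers are exactly the constants valid for all interfaces.

\begin{lemm}\label{lemm:suff}
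Let Assumption $\ref{assu}$ hold and let $C$ be admissible. Then
\begin{equation*}
\|\BE\|_p\leq C\|\rho^{-1}\BE-\BB\|_p\quad\text{for all }\BE\in G_p(\Omega),\ \BB\in J_p(\Omega).
\end{equation*}
\end{lemm}

\begin{proof}
For vectors $\BE,\BB\in\BR^N$ put $\Bw=(\BE+\BB)/2$, $\Bz=(\BE-\BB)/2$, $s=|\Bw|+|\Bz|$, and
\begin{equation*}
U(\BE,\BB)=s^{p-1}(s-p|\Bz|).
\end{equation*}
With $c$, $\lambda$, and $a$ as in \eqref{adm}, we claim that
\begin{equation}\label{major}
H:=|\BE|^p-C^p|a\BE-c\BB|^p-\frac{2\lambda}pU(\BE,\BB)\leq0.
\end{equation}
If $\BE$ and $\BB$ are linearly dependent, homogeneity reduces the claim to
$(\BE,\BB)=(\tau\Be,\Be)$ or $(\Be,\tau\Be)$, with $|\Be|=1$ and $|\tau|\leq1$.
In both cases $s=1$ and $U=\frac p2(\tau-m)$, so \eqref{major} is \eqref{adm}.

In general, take $\Bw$ and $\Bg=a\BE-c\BB$ as the independent variables. Then
\begin{equation*}
(a+c)\BE=\Bg+2c\Bw,\qquad(a+c)\Bz=\Bg+(c-a)\Bw.
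\end{equation*}
Fix $|\Bw|$ and $|\Bg|$, and let $\gamma=\Bg\cdot\Bw$ vary in $[-|\Bg||\Bw|,|\Bg||\Bw|]$.
Both $|\BE|^2$ and $|\Bz|^2$ are affine in $\gamma$.
Moreover $|\BE|^p$ is a convex function of $|\BE|^2$, and $U$ is a concave function of $|\Bz|^2$, because
\begin{equation*}
\frac{\pd U}{\pd(|\Bz|^2)}=-\frac{p(p-1)}2(|\Bw|+|\Bz|)^{p-2}
\end{equation*}
is decreasing. Hence $H$ is convex in $\gamma$ and is largest at an endpoint.
There $\Bg$ and $\Bw$, and so $\BE$ and $\BB$, are linearly dependent. This proves \eqref{major}.

Now apply \eqref{major} to $(\BE(x),c^{-1}\BB(x))$ with $a=\rho(x)^{-1}$, and integrate.
For these fields $\Bw=S\Bz$, so the integral of $U$ is nonpositive by \eqref{power}.
\end{proof}

The converse uses separately concave majorants, as in the martingale inequalities of Burkholder \cite{Burk} and Choi \cite{Choi},
and laminates, as in \cite{Faraco,AFS,BSV}.
We do not need to compute the least majorant. It is enough to show that, after one variable is rescaled, it lies below a multiple of $U$.

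\begin{lemm}\label{lemm:nec}
Suppose that $C>0$ is not admissible. Let $O\subset\BR^N$ be open, with $Q\cap O$ and $Q\setminus\overline O$ nonempty.
Then there are a test pair $(\phi,\Bb)$ and a $C^\infty$ diffeomorphism $\Psi$ of $\BR^N$, equal to the identity outside a compact subset of $Q$,
such that for $\Omega_+=\Psi(O)$
\begin{equation}\label{bad}
\|\nabla\phi\|_p>C\|\rho^{-1}\nabla\phi-\Bb\|_p.
\end{equation}
\end{lemm}

\begin{proof}
Put $W(\BE,\BB)=|\BE|^p-C^p\min_\pm|\rho_\pm^{-1}\BE-\BB|^p$. For $\xi,\eta\in\BR$ define
\begin{equation}\label{Phi}
\Phi(\xi,\eta)=\sup_{(\phi,\Bb)}\frac1{|Q|}\int_QW(\xi\Be_1+\nabla\phi,\eta\Be_1+\Bb)\,dx\in(-\infty,\infty],
\end{equation}
the supremum being over all test pairs. Then $\Phi(\xi,\eta)\geq W(\xi\Be_1,\eta\Be_1)$, and
$\Phi(t\xi,t\eta)=|t|^p\Phi(\xi,\eta)$ for $t\neq0$.
By Lemma \ref{lemm:lam}, $\Phi$ is concave in each variable.

We claim that $\Phi(0,0)>0$. Suppose not. Then $\Phi$ is finite everywhere,
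since $\Phi(0,0)$ is at least the average of the four values $\Phi(\pm\xi,\pm\eta)$. Consider the continuous function
\begin{equation*}
k(\eta)=\eta^{-p/2}\Phi(1,\eta)=\eta^{p/2}\Phi(1/\eta,1)\qquad(\eta>0).
\end{equation*}
A finite concave function lies below an affine one, and $p/2>1$.
So $\limsup k\leq0$ both as $\eta\to\infty$ and as $\eta\to0$.
On the other hand $\Phi(1,\rho_+^{-1})\geq1$. Thus $k$ attains a positive maximum at some $c>0$.
With $\Lambda=\Phi(1,c)>0$, homogeneity gives
\begin{equation*}
\Phi(\xi,c\eta)\leq\Lambda(\xi\eta)^{p/2}\quad(\xi,\eta>0),\qquad\text{with equality at }\xi=\eta=1.
\end{equation*}
The concave functions $\tau\mapsto\Phi(\tau,c)$ and $\tau\mapsto\Phi(1,c\tau)$ are therefore touched from above at $\tau=1$ by $\Lambda\tau^{p/2}$.
Hence they lie below its tangent line:
\begin{equation*}
\max\{\Phi(\tau,c),\Phi(1,c\tau)\}\leq\Lambda\Big(1+\frac p2(\tau-1)\Big)=\frac{p\Lambda}2(\tau-m)\qquad(\tau\in\BR).
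\end{equation*}
Since $\Phi(\xi,\eta)\geq W(\xi\Be_1,\eta\Be_1)$, this gives \eqref{adm} with $\lambda=p\Lambda/2$, a contradiction.

So some test pair has $\int_QW(\nabla\phi,\Bb)\,dx>0$. This is \eqref{bad} when $\Omega_+\cap Q$ is the set
\begin{equation*}
X=\{x\in Q:|\rho_+^{-1}\nabla\phi-\Bb|<|\rho_-^{-1}\nabla\phi-\Bb|\}.
\end{equation*}
The strict inequality survives a change of $X$ on a set of small measure, and Lemma \ref{lemm:diffeo} provides $\Psi$.
\end{proof}

\begin{lemm}\label{lemm:lower}
If $C$ is admissible, then $\sqrt{\rho_+\rho_-}\,\kappa(1+m^2)\leq C(\kappa^2-m^2)$. In particular $m<\kappa$.
\end{lemm}

\begin{proof}
The two values of $a$ are $\alpha=\kappa/\sqrt{\rho_+\rho_-}$ and $\beta=\kappa^{-1}/\sqrt{\rho_+\rho_-}$.
We have $c>\beta m$, for otherwise the first inequality of \eqref{adm} fails at $\tau=c/\beta$.
Likewise $\alpha>cm$, for otherwise the second fails at $\tau=\alpha/c$.
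Taking $\tau=m$ now gives $m\leq C(c-\beta m)$ and $1\leq C(\alpha-cm)$.
Multiply the former by $m$ and add the latter to obtain $1+m^2\leq C(\alpha-\beta m^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}
The matrix $\BA=\sqrt{\rho_+\rho_-}\,\rho^{-1}\BI$ satisfies \eqref{ell}.
So Theorem \ref{theo:A} gives (2), (3), and unique solvability for $m_q<\kappa$ with constant
$C_*=\sqrt{\rho_+\rho_-}/(\kappa-m_q)$.
If $q=2$, all three terms in \eqref{bounds} equal $C_*$, and we are done.

Let $q\neq2$ and $p=\max(q,q')$. If $Q\subset\Omega$ and $(\phi,\Bb)$ is a test pair, then
\begin{equation}\label{testsol}
u=\phi\text{ solves \eqref{weak} in $L_p$ with }\Bf=\rho^{-1}\nabla\phi-\Bb.
\end{equation}
Taking $\Omega=\BR^N$, we see that \eqref{bad} cannot hold for $C=C_*$. So $C_*$ is admissible by Lemma \ref{lemm:nec}.
Together with Lemma \ref{lemm:lower} this proves \eqref{bounds}.
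Lemma \ref{lemm:suff}, with $\BE=\nabla u$ and $\BB=\rho^{-1}\nabla u-\Bf$, proves \eqref{est:main} for $q=p$.
The case $q=p'$ follows from \eqref{dual}. \qed

\subsection{Proof of Theorem \ref{theo:sharp}}
(1). The last assertion is contained in Lemma \ref{lemm:lower}.
After a translation and a dilation we may assume $Q\subset\Omega$.
For $q=2$, take $\Omega_+=B_{1/2}$, a nonzero $u\in C_0^\infty(Q)$ supported in the phase of larger density, and $\Bf=\rho^{-1}\nabla u$.
For $q\neq2$, apply Lemma \ref{lemm:nec} with $p=\max(q,q')$ and $O=B_{1/2}$.
By \eqref{testsol}, the inequality \eqref{bad} excludes unique solvability with constant $C$ in $L_p$.
By \eqref{dual} it also excludes it in $L_{p'}$.

(2). Put $p_0=2/(1-\kappa)$, and let $n$ be a positive integer.
For every $p\in[p_0,p_0+n]$, Lemmas \ref{lemm:nec} and \ref{lemm:lower} with $O=\BR_+^N$ give a triple $(\phi,\Bb,\Psi)$ satisfying \eqref{bad} with $C=n$.
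Both sides of \eqref{bad} are continuous in $p$, so finitely many triples serve the whole interval.
Letting $n$ vary, we obtain a sequence $(\phi_j,\Bb_j,\Psi_j)$ such that,
for every $p\geq p_0$ and every $C$, one of its members satisfies \eqref{bad}.

Transplant the $j$th triple to a cube $Q_j=x_j+R_jQ$, where $x_j\in\BR_0^N$, $R_j\geq1$, and the cubes have mutual distance at least $3$.
This preserves \eqref{bad}. Let $\Psi$ be $x_j+R_j\Psi_j((\cdot-x_j)/R_j)$ on $Q_j$, and the identity elsewhere.
Each $\Psi_j(\BR_0^N)$ is a smooth embedded hypersurface which is flat outside a compact set.
Hence the stated uniform regularity holds if each $R_j$ is large enough.
As in (1), unique solvability fails in $L_p$ and in $L_{p'}$ for every $p\geq p_0$.
For the remaining exponents it holds by Theorem \ref{theo:main}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Problems in the whole space with $C^1$ interface}\label{sec:C1}
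In this section $\Omega=\BR^N$, and we omit it from the notation.
By Lemma \ref{lemm:dense}, the weak problems below are equivalent to the corresponding equations in the sense of distributions.

\subsection{Flat and bent interfaces}
Let $h$ be a Lipschitz function on $\BR^{N-1}$ with $|\nabla h|\leq\delta$.
Let $a=a_\pm$ on $\{\pm(x_N-h(x'))>0\}$, where $a_\pm$ are positive constants,
and let $\BA$ be symmetric and satisfy \eqref{ell} for some $\kappa\in(0,1]$. We consider
\begin{equation}\label{model}
\dv(a\BA\nabla u)=\dv\Bf\quad\text{in }\BR^N.
\end{equation}

\begin{lemm}\label{lemm:model}
Let $m_q<\kappa(1+\delta)^{-2}$. For every $\Bf\in L_q^N$, the equation \eqref{model} has a solution $u\in\wht H_q^1$,
unique up to constants, and $\|\nabla u\|_q\leq C\|\Bf\|_q$.
If in addition $\Bf\in L_r^N$ with $m_r<\kappa(1+\delta)^{-2}$, then $\nabla u\in L_r^N$.
\end{lemm}

\begin{proof}
The map $x\mapsto(x',x_N-h(x'))$ preserves volume, and its Jacobian matrix and the inverse of that matrix have norm at most $1+\delta$.
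It transforms \eqref{model} into a problem of the same type with $h=0$ and with $\kappa(1+\delta)^{-2}$ in place of $\kappa$.
So we may assume $h=0$ and $\delta=0$, and also $a_++a_-=1$. Put $\gamma_\pm=\sqrt{a_\pm}$.

Let $\mathsf Rx=(x',-x_N)$ and $\BF^*(x)=\mathsf R\BF(\mathsf Rx)$.
The map $\BF\mapsto\BF^*$ preserves $G_q$ and $J_q$, so it commutes with $S$. Hence $S$ preserves
\begin{equation*}
Y_q=\{(\Bz_1,\Bz_2)\in L_q^{2N}:\Bz_1^*=\Bz_1,\ \Bz_2^*=-\Bz_2\}.
\end{equation*}
Define an isomorphism $T:L_q^N\to Y_q$ by
\begin{equation*}
T\BF=(\gamma_+\BF+\gamma_-\BF^*,\ \gamma_-\BF-\gamma_+\BF^*)\quad\text{in }\BR_+^N,
\end{equation*}
extended to $\BR_-^N$ by the symmetries of $Y_q$.
Then $|T\BF|^2=|\BF|^2+|\BF^*|^2$, and $(T\BF,T\tilde\BF)=2(\BF,\tilde\BF)$ for $\tilde\BF\in L_{q'}^N$. We claim that
\begin{equation}\label{Tmaps}
T(a^{1/2}G_q)=Y_q\cap(G_q\times G_q),\qquad T(a^{-1/2}J_q)=Y_q\cap(J_q\times J_q).
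\end{equation}
Indeed, $T(a^{1/2}\nabla u)=(\nabla u_1,\nabla u_2)$, where $u_1$ is the even extension of $(a_+u+a_-u\circ\mathsf R)|_{\BR_+^N}$
and $u_2=\gamma_+\gamma_-(u-u\circ\mathsf R)$.
Conversely, an element of $Y_q\cap(G_q\times G_q)$ has an even potential $u_1$ and an odd potential $u_2$.
It arises from the function equal to $u_1+(\gamma_\mp/\gamma_\pm)u_2$ in $\BR_\pm^N$,
which lies in $\wht H_q^1$ because $u_2$ has zero trace on $\BR_0^N$.
This proves the first identity. The second follows by taking annihilators in the first one for $q'$,
since by parity an element of $Y_q$ annihilating $Y_{q'}\cap(G_{q'}\times G_{q'})$ annihilates all of $G_{q'}\times G_{q'}$.

By \eqref{Tmaps}, $L_q^N=a^{1/2}G_q\oplus a^{-1/2}J_q$, and $\tilde S=T^{-1}ST$ equals $I$ on the first summand and $-I$ on the second.
The equation \eqref{model} says that $\BA(a^{1/2}\nabla u)-a^{-1/2}\Bf\in a^{-1/2}J_q$.
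As in \eqref{Belt}, its solutions are therefore given by
\begin{equation*}
a^{1/2}\nabla u=\tilde S\Bz+\Bz,\qquad\Bz=\BM\tilde S\Bz+(\BI+\BA)^{-1}a^{-1/2}\Bf.
\end{equation*}
Give $L_q^N$ the equivalent norm $\|T\BF\|_q=\|(|\BF|^2+|\BF^*|^2)^{1/2}\|_q$.
Multiplication by $\BM$ then has norm at most $(1-\kappa)/(1+\kappa)$,
and $\tilde S$ has norm at most $(1+m_q)/(1-m_q)$ by \eqref{norm} with $\ell=2$.
So the Neumann series converges. Its terms do not depend on $q$, which gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{theo:C1}}
Fix $\delta>0$ with $m_q<\kappa_0(1+\delta)^{-2}$.
Since $\pd\Omega_+$ is compact and of class $C^1$, there are a ball $B$ and a partition of unity $\eta_0+\dots+\eta_n=1$ on $\BR^N$,
with $1-\eta_0,\eta_1,\dots,\eta_n\in C_0^\infty(B)$, having the following property.
Near $\spp\eta_j$, the function $\rho^{-1}$ coincides with $k_j=a_j\sigma^{-1}$,
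where $a_j$ is, after a rotation, a function of the type $a$ in \eqref{model}, possibly constant.
Lemma \ref{lemm:model} applies to each $k_j$, with $\BA=\sigma^{-1}\BI$ and $\kappa=\kappa_0$.

Let $\mathbb B$ be the Bogovski\u{\i} operator of $B$ \cite[Section III.3]{Galdi}.
For $r\in(1,\infty)$ it maps the functions $g\in L_r(B)$ of mean zero linearly and boundedly to fields in $H_r^1(B)^N$ with zero trace,
and $\dv\mathbb Bg=g$. We extend $\mathbb Bg$ by zero.
Let $m_r\leq m_q$, and let $u\in\wht H_r^1$ solve \eqref{weak} with $\Bf\in L_r^N$ and $\int_Bu\,dx=0$.
The function $g_j=(\rho^{-1}\nabla u-\Bf)\cdot\nabla\eta_j$ is supported in $B$, and it has mean zero by \eqref{weak} with $\vph=\eta_j$. Thus
\begin{equation}\label{loc}
\dv\big(k_j\nabla(\eta_ju)\big)=\dv\big(\eta_j\Bf+\rho^{-1}u\nabla\eta_j+\mathbb Bg_j\big)\quad\text{in }\BR^N.
\end{equation}

{\bf Step 1}: Uniqueness in $L_q$ and in $L_{q'}$. Let $\Bf=0$.
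By Sobolev's embedding, the field on the right of \eqref{loc} lies in $L_{r_1}^N$ for every $r_1\in(1,\infty)$ with $1/r_1\geq1/r-1/N$.
If also $m_{r_1}\leq m_q$, Lemma \ref{lemm:model} gives $\nabla u\in L_{r_1}^N$.
Starting from $r=q$ or $r=q'$, we reach $\nabla u\in L_2^N$ in finitely many steps. Testing with $u$ then gives $\nabla u=0$.

{\bf Step 2}: A priori estimate. By \eqref{loc} and Lemma \ref{lemm:model},
\begin{equation}\label{apriori}
\|\nabla u\|_q\leq C\Big(\|\Bf\|_q+\|u\|_{L_q(B)}+\sum_{j=0}^n\|\mathbb Bg_j\|_q\Big).
\end{equation}
Suppose there were solutions $u^{(i)}$, of mean zero on $B$, with $\|\nabla u^{(i)}\|_q=1$ and $\|\Bf^{(i)}\|_q\to0$.
Every weak limit point of $\nabla u^{(i)}$ is the gradient of a solution of the homogeneous problem, so $\nabla u^{(i)}\to0$ weakly by Step 1.
Then $u^{(i)}$ and $\mathbb Bg_j^{(i)}$ tend to zero weakly in $H_q^1(B)$, hence strongly in $L_q(B)$.
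This contradicts \eqref{apriori}. So every solution satisfies $\|\nabla u\|_q\leq C\|\Bf\|_q$.

{\bf Step 3}: Existence. The data for which a solution exists form the space $J_q+\rho^{-1}G_q$, which is closed by Step 2.
An element of $L_{q'}^N$ annihilating $J_q$ is a gradient $\nabla v$.
If it also annihilates $\rho^{-1}G_q$, then $v$ solves the homogeneous problem in $L_{q'}$, and $\nabla v=0$ by Step 1.
Hence $J_q+\rho^{-1}G_q=L_q^N$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{}
Here we give the standard lamination argument used in Lemma \ref{lemm:nec}.

\begin{lemm}\label{lemm:lam}
For any continuous $W$ on $\BR^N\times\BR^N$, the function $\Phi$ in \eqref{Phi} is concave in each variable.
\end{lemm}

\begin{proof}
Suppose that, for some test pair, $(\xi\Be_1+\nabla\phi,\eta\Be_1+\Bb)$ takes the constant values
$(\xi_i\Be_1,\eta_i\Be_1)$ on disjoint open sets $O_i\subset Q$, $i=0,1$.
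Let $\gamma_i<\Phi(\xi_i,\eta_i)$ be real numbers, and choose test pairs for which the average in \eqref{Phi} at $(\xi_i,\eta_i)$ exceeds $\gamma_i$.
Transplant them to finitely many disjoint cubes in $O_i$, and add them to $(\phi,\Bb)$.
Letting the cubes exhaust $O_i$, we obtain
\begin{equation}\label{insert}
|Q|\Phi(\xi,\eta)\geq\gamma_0|O_0|+\gamma_1|O_1|+\int_{Q\setminus(O_0\cup O_1)}W(\xi\Be_1+\nabla\phi,\eta\Be_1+\Bb)\,dx.
\end{equation}

Let $\theta_0,\theta_1>0$ and $d_0,d_1\in\BR$ satisfy $\theta_0+\theta_1=1$ and $\theta_0d_0+\theta_1d_1=0$, and let $\vps>0$ be small.
Mollifying a sawtooth function gives a smooth $1$-periodic function $h$ such that $|h'|\leq\max|d_i|$,
and $h'=d_i$ on an open interval of length $\theta_i-\vps$ in each period.
Take $\chi\in C_0^\infty(Q)$ with $0\leq\chi\leq1$ and $\chi=1$ on $(1-\vps)Q$.
Put $\phi=n^{-1}\chi\,h(nx_1)$ and $\Bb=0$.
For large $n$ we have $|\nabla\phi|\leq1+\max|d_i|$, and $\nabla\phi=d_i\Be_1$ on an open set of measure $\theta_i|Q|+O(\vps)$.
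Letting $\vps\to0$ in \eqref{insert}, and then $\gamma_i\to\Phi(\xi+d_i,\eta)$, we find
$\Phi(\xi,\eta)\geq\sum_i\theta_i\Phi(\xi+d_i,\eta)$.
For the second variable, argue in the same way with $\phi=0$ and $\Bb=(\pd_2\omega,-\pd_1\omega,0,\dots,0)$, where $\omega=n^{-1}\chi\,h(nx_2)$.
\end{proof}

\section{}
The following lemma replaces a measurable phase by a smooth one of prescribed topology.

\begin{lemm}\label{lemm:diffeo}
Let $O$ be as in Lemma $\ref{lemm:nec}$, let $X\subset Q$ be measurable, and let $\vps>0$.
There is a $C^\infty$ diffeomorphism $\Psi$ of $\BR^N$, equal to the identity outside a compact subset of $Q$,
such that $\Psi(O)\cap Q$ and $X$ differ by a set of measure less than $\vps$.
\end{lemm}

\begin{proof}
By the Lebesgue density theorem and the Vitali covering theorem,
there are finitely many disjoint closed balls $K_i\subset Q$ and a set $I$ of indices with
\begin{equation*}
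\Big|Q\setminus\bigcup_iK_i\Big|+\sum_{i\in I}|K_i\setminus X|+\sum_{i\notin I}|K_i\cap X|<\frac\vps2.
\end{equation*}
Choose distinct points $y_i$, lying in $Q\cap O$ for $i\in I$ and in $Q\setminus\overline O$ otherwise.
Since $N\geq2$, the cube remains connected when finitely many points are removed.
Its compactly supported diffeomorphisms therefore act transitively on tuples of distinct points,
and one of them, $\Psi_1$, sends each $y_i$ to the center of $K_i$.
A small concentric ball $K_i'$ then lies in $\Psi_1(O)$ for $i\in I$, and in its complement otherwise.
Let $\Psi_2$ be a diffeomorphism which is radial in each $K_i$, is the identity outside these balls,
and satisfies $\sum_i|K_i\setminus\Psi_2(K_i')|<\vps/2$. Then $\Psi=\Psi_2\circ\Psi_1$ has the required property.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
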